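\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cD}{{\mathcal{D}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\lin}{lin}
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title[Sylow restrictions for alternating groups]{Linear constituents of
Sylow restrictions for alternating groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Giannelli's theorem that an irreducible character of
an alternating group, of degree divisible by $p$, lies over at least $p$ linear
characters of a Sylow $p$-subgroup. The corresponding theorem for symmetric
groups is obtained along the way.
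\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $P$ a Sylow $p$-subgroup of $G$.
The linear constituents of the restrictions $\chi_P$, for $\chi\in\Irr(G)$,
have been studied in connection with the McKay Conjecture (see for instance
\cite{G}). Such a constituent must exist if $\chi(1)$ is coprime to $p$. For
the other characters, Giannelli and Navarro \cite{GN} made the following
prediction.

\begin{conj}
If $\chi\in\Irr(G)$ and $p$ divides $\chi(1)$, then the number of distinct
linear constituents of $\chi_P$ is either zero or at least $p$.
\end{conj}

They proved that for the symmetric group $\fS_n$ this number is always at
least $p$. Giannelli \cite{GA} then established the same for the alternating
group $\fA_n$, and it is his theorem that we reprove here.

\begin{thmA}
Let $p$ be a prime, $n$ a natural number and $Q_n$ a Sylow $p$-subgroup of
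$\fA_n$. For every $\phi\in\Irr(\fA_n)$ with $p\mid\phi(1)$, at least $p$
distinct linear characters of $Q_n$ are constituents of $\phi_{Q_n}$.
\end{thmA}

The proof in \cite{GA} starts from the theorem for $\fS_n$, which rests on the
theory of $q$-sections of partitions in \cite{GN}. For $p=2$ it also needs the
bijection of \cite{G}, $2$-core towers, a character formula in terms of
quotients, and three families of Littlewood--Richardson configurations. More
recently, Gustavsson and Law \cite{GL} classified the irreducible characters of
$\fS_n$ with at most $p$ linear constituents on a Sylow $p$-subgroup. For $p=2$
this reduces Theorem A to a short list of partitions, but the classification
itself depends on \cite{G}, on \cite{GN} and on computations of plethysm
coefficients.

The proof below assumes only the classical facts listed in Section
\ref{sec:back}, and no Littlewood--Richardson configuration has to be
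constructed. The new ingredient is Lemma \ref{lem:D}. By the pigeonhole
principle, a partition of a multiple of $p$ is a sum of partitions of multiples
of $p$ having at most $p$ columns each, and these are covered by Young's rule.
This replaces $q$-sections by a few lines, and it also disposes of the hardest
case of \cite{GA}. Cutting a diagram into sets of columns in order to use a
semigroup property is a known device: see \cite{LS} for Kronecker coefficients
and \cite{GKOY} for Kostka numbers. A related monotonicity property of plethysm
coefficients is used in \cite{GL}.

We keep the outline of the earlier proofs. The passage through wreath products
and the evaluation at the element $\omega$ below come from \cite{GN}. The
elements $\gamma_k$, Lemma \ref{lem:An}, and the plan of finding three linear
constituents where there is room for only two come from \cite{GA}. Odd primes
are treated in Section \ref{sec:odd}, and the prime $2$ in Sections
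\ref{sec:two} and \ref{sec:prop}.

\section{Background}\label{sec:back}

Our references for this section are \cite{James}, \cite{JK} and \cite{Ol}. We
write $[\la]$ for the Young diagram of a partition $\la\vdash n$ and $\la'$ for
its conjugate. The hook at the node $(i,j)$ is $H_{i,j}$, and an
\emph{$e$-hook} is a hook with $e$ nodes. Partitions are added part by part, so
the columns of $\alpha+\beta$ are those of $\alpha$ together with those of
$\beta$.

Let $w_e(\la)$ be the number of hooks of $\la$ whose length is divisible by
$e$. This is the $e$-weight of $\la$. In particular
$w_e(\la)\leq\lfloor n/e\rfloor$, and removing a rim hook of length $ae$ lowers
$w_e$ by $a$ (see \cite[Section 2.7]{JK} or \cite[Section 3]{Ol}).

\subsection{Characters of $\fS_n$ and $\fA_n$}
Let $\chi^\la\in\Irr(\fS_n)$ be labelled by $\la$, so that
$\chi^{\la'}=\mathrm{sgn}\cdot\chi^\la$. We use the hook length formula, the
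branching rule and the Murnaghan--Nakayama rule. We also use Young's rule in
the following form: $\chi^\la$ lies over the trivial character of the Young
subgroup $\fS_\mu$ if and only if $\la$ dominates $\mu$.

If $\la\neq\la'$, then $(\chi^\la)_{\fA_n}$ is irreducible. If $\la=\la'$ and
$n\geq2$, it is the sum of two irreducible characters. These agree except on
the elements whose cycle lengths are the diagonal hook lengths of $\la$, and
there $\chi^\la$ takes the value $\pm1$ (see \cite[Section 2.5]{JK}). Hence
each of the two constituents $\phi$ satisfies
\begin{equation}\label{eq:half}
\phi(g)=\chi^\la(g)/2\quad\text{whenever $g\in\fA_n$ and $\chi^\la(g)$ is even.}
\end{equation}

Let $C^\la_{\mu,\nu}$ be the multiplicity of $\chi^\mu\times\chi^\nu$ in the
restriction of $\chi^\la$ to $\fS_{|\mu|}\times\fS_{|\nu|}$. The following
\emph{semigroup property} is well known \cite[Theorem 1]{Z}.

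\begin{lem}\label{lem:semi}
The set of triples $(\la,\mu,\nu)$ with $C^\la_{\mu,\nu}>0$ is closed under
addition.
\end{lem}

\begin{proof}
Encode a filling of $[\la]\smallsetminus[\mu]$ with weakly increasing rows by
the numbers $a_{i,j}$ of entries $j$ in row $i$. The Littlewood--Richardson
rule \cite[Chapter 16]{James} says that $C^\la_{\mu,\nu}$ counts the arrays of
non-negative integers such that, for all $i,j\geq1$,
\begin{gather*}
\mu_i+\sum_t a_{i,t}=\la_i,\qquad
\mu_{i+1}+\sum_{t\leq j}a_{i+1,t}\leq\mu_i+\sum_{t<j}a_{i,t},\\
\sum_t a_{t,j}=\nu_j,\qquad
\sum_{t\leq i}a_{t,j+1}\leq\sum_{t<i}a_{t,j}.
\end{gather*}
These conditions are linear and homogeneous in $(a,\la,\mu,\nu)$, so solutions
can be added.
\end{proof}

\subsection{Sylow subgroups}
Let $P_n$ be a Sylow $p$-subgroup of $\fS_n$, and take $Q_n=P_n\cap\fA_n$. We
have $P_1=1$ and $P_{p^{k+1}}=P_{p^k}\wr C_p$. If $n=\sum a_kp^k$ is the
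$p$-adic expansion of $n$, then $P_n=\prod_k(P_{p^k})^{a_k}$ inside the Young
subgroup $\prod_k(\fS_{p^k})^{a_k}$.

\section{The proof of Theorem A}

For $\la\vdash n$, let $\lin(\la)$ be the number of linear constituents of
$(\chi^\la)_{P_n}$, counted \emph{with multiplicity}.

\subsection{Existence of linear constituents}
For $\la\vdash pm$ with $m\geq1$, let $\cD(\la)$ be the set of all
$\mu\vdash m$ such that $\chi^\mu\times\cdots\times\chi^\mu$ is a constituent
of the restriction of $\chi^\la$ to $(\fS_m)^p$.

\begin{lem}\label{lem:D}
Let $\la\vdash pm$.
\begin{itemize}
\item[(i)] $(m)\in\cD(\la)$ if and only if $\la$ has at most $p$ rows, and
$(1^m)\in\cD(\la)$ if and only if $\la$ has at most $p$ columns.
\item[(ii)] If $\mu\in\cD(\alpha)$ and $\nu\in\cD(\beta)$, then
$\mu+\nu\in\cD(\alpha+\beta)$.
\item[(iii)] $\cD(\la)$ is not empty.
\end{itemize}
\end{lem}

\begin{proof}
(i) The first statement is Young's rule, since $\la$ dominates $(m^p)$ exactly
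when it has at most $p$ rows. The second follows on multiplying by the sign
character.

(ii) Splitting off one factor $\fS_{|\mu|}$ at a time, we see that
$\mu\in\cD(\alpha)$ if and only if there are partitions
$\mu=\alpha^1,\alpha^2,\ldots,\alpha^p=\alpha$ with
$C^{\alpha^{i+1}}_{\alpha^i,\mu}>0$ for all $i<p$. Add such a chain to one for
$\nu\in\cD(\beta)$ and apply Lemma \ref{lem:semi}.

(iii) We use induction on $m$. By (i) we may assume that $\la$ has more than
$p$ columns. Two of the $p+1$ sums $\la'_1+\cdots+\la'_j$, with $0\leq j\leq p$,
are congruent modulo $p$. Hence some non-empty proper subset of the columns
forms a partition $\alpha$ of size divisible by $p$. The remaining columns form
a partition $\beta$ with $\la=\alpha+\beta$. By induction $\cD(\alpha)$ and
$\cD(\beta)$ are not empty, and (ii) applies.
\end{proof}

\begin{lem}\label{lem:lin}
We have $\lin(\la)\geq1$ for every $\la\vdash n$. Moreover, if $n=p^k>1$ then
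\begin{equation}\label{eq:lin}
\lin(\la)\geq\sum_{\mu\in\cD(\la)}\lin(\mu).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $n=p^k=pm$, and let $B=(P_m)^p$ be the base group of
$P_n=P_m\wr C_p$. If $\eta$ is a linear character of $P_m$, then
$\eta\times\cdots\times\eta$ is $P_n$-invariant. As $P_n/B$ is cyclic, every
irreducible character of $P_n$ lying over it is an extension
\cite[11.22 and 6.17]{I}, and so is linear. Summing over all linear $\eta$, we
get
$$\lin(\la)\geq\sum_\eta\big[(\chi^\la)_B,\eta\times\cdots\times\eta\big]
\geq\sum_{\mu\in\cD(\la)}\sum_\eta\big[(\chi^\mu)_{P_m},\eta\big]^p
\geq\sum_{\mu\in\cD(\la)}\lin(\mu).$$
Lemma \ref{lem:D}(iii) and induction on $k$ now give $\lin(\la)\geq1$ whenever
$n$ is a power of $p$. For general $n$, apply this to the factors of any
irreducible constituent of the restriction of $\chi^\la$ to
$\prod_k(\fS_{p^k})^{a_k}$.
\end{proof}

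\begin{lem}\label{lem:An}
Let $\phi$ be an irreducible constituent of $(\chi^\la)_{\fA_n}$. Then
$\phi_{Q_n}$ has a linear constituent. If $p=2$, then $\phi_{Q_n}$ contains
$\theta_{Q_n}$ for every linear constituent $\theta$ of $(\chi^\la)_{P_n}$.
\end{lem}

\begin{proof}
Let $N=P_n$ if $p=2$, and $N=N_{\fS_n}(Q_n)$ otherwise. Then $N$ normalizes
$Q_n$ and $\fS_n=\fA_nN$ (for odd $p$, by the Frattini argument). So the
irreducible constituents of $(\chi^\la)_{\fA_n}$ are $N$-conjugate. Let
$\theta$ be a linear constituent of $(\chi^\la)_{P_n}$; there is one by Lemma
\ref{lem:lin}. Then some $N$-conjugate of $\theta_{Q_n}$ lies under $\phi$. If
$p=2$, then $\theta_{Q_n}$ is $N$-invariant.
\end{proof}

\subsection{Two vanishing lemmas}
Let $\omega_1$ be a generator of $P_p$ and let $\gamma_1=1\in P_p$. Writing
$\sigma$ for a generator of the top group of $P_{p^k}\wr C_p$, define
$$\omega_{k+1}=(\omega_k,1,\ldots,1)\sigma\quad\text{and}\quad
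\gamma_{k+1}=(\gamma_k,1,\ldots,1)\sigma.$$
Each step multiplies the cycle lengths by $p$. Thus $\omega_k$ is a
$p^k$-cycle, while $\gamma_k$ has $p$ cycles of length $p^{k-1}$. We call
$g\in P_n$ a \emph{test element} if its component in each non-trivial direct
factor $P_{p^k}$ is $\omega_k$ or $\gamma_k$. The test element whose components
are all of the form $\omega_k$ is denoted by $\omega$.

\begin{lem}\label{lem:test}
Let $g$ be a test element and let $\theta\in\Irr(P_n)$. If $\theta$ is linear
then $\theta(g)^p=1$, and otherwise $\theta(g)=0$.
\end{lem}

\begin{proof}
Let $H$ be a finite group, $W=H\wr C_p$ and $x=(h,1,\ldots,1)\sigma\in W$. Then
$W/W'\cong H/H'\times C_p$. The elements of the base group commuting with $x$
are the $(c,\ldots,c)$ with $c\in C_H(h)$, so $|C_W(x)|=p\,|C_H(h)|$. Starting
from the abelian group $P_p$, iterating and taking direct products, we find
that $P_n/P_n'$ is elementary abelian and that $|C_{P_n}(g)|=|P_n:P_n'|$. The
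linear characters therefore account for the whole of the sum
$\sum_{\theta\in\Irr(P_n)}|\theta(g)|^2=|C_{P_n}(g)|$.
\end{proof}

The case $g=\omega$ of the next lemma goes back to \cite{MNO}; see also
\cite{Mo}.

\begin{lem}\label{lem:zero}
Let $\la\vdash n$ with $p\mid\chi^\la(1)$. There is a power $e>1$ of $p$ such
that $\chi^\la(g)=0$ for every $p$-element $g\in\fS_n$ whose cycles of length
less than $e$ (including fixed points) cover fewer than $e$ points. In
particular $\chi^\la(\omega)=0$.
\end{lem}

\begin{proof}
By the hook length formula, the exponent of $p$ in $\chi^\la(1)$ is
$$\sum_{i\geq1}\big(\lfloor n/p^i\rfloor-w_{p^i}(\la)\big).$$
So $w_e(\la)<\lfloor n/e\rfloor$ for some $e=p^i>1$. If $g$ is as in the
statement, then its cycles of length divisible by $e$ have total length
$e\lfloor n/e\rfloor>e\,w_e(\la)$. Rim hooks of these lengths cannot all be
removed successively from $\la$, so $\chi^\la(g)=0$ by the Murnaghan--Nakayama
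rule. Finally, the cycles of $\omega$ of length less than $e$ cover
$\sum_{k<i}a_kp^k<e$ points.
\end{proof}

\subsection{Odd primes}\label{sec:odd}
Here $Q_n=P_n$.

\begin{proof}[Proof of Theorem A for odd $p$]
Let $\chi^\la$ lie over $\phi$. Then $p$ divides $\chi^\la(1)$, so
$\chi^\la(\omega)=0$ by Lemma \ref{lem:zero}. Hence $\phi(\omega)=0$, using
\eqref{eq:half} if $\la=\la'$. Let $\zeta$ be a primitive $p$-th root of unity,
and let $c_j$ be the total multiplicity in $\phi_{P_n}$ of the linear
characters $\theta$ with $\theta(\omega)=\zeta^j$. By Lemma \ref{lem:test},
$$c_0+c_1\zeta+\cdots+c_{p-1}\zeta^{p-1}=0.$$
The minimal polynomial of $\zeta$ is $1+x+\cdots+x^{p-1}$, so the $c_j$ are all
equal. They are not all zero, by Lemma \ref{lem:An}. Thus the linear
constituents of $\phi_{P_n}$ take $p$ different values at $\omega$.
\end{proof}

With $\chi^\la$ in place of $\phi$, and Lemma \ref{lem:lin} in place of Lemma
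\ref{lem:An}, this argument works for every prime. It proves the theorem of
Giannelli and Navarro for $\fS_n$.

\subsection{The prime $2$}\label{sec:two}
From now on $p=2$. Note that $\omega_k$ is an odd permutation and $\gamma_k$ is
an even one. We need one more fact, which is proved in Section \ref{sec:prop}.

\begin{prop}\label{prop:self}
Let $k\geq2$, $n\in\{2^k,2^k+1\}$ and $\la\vdash n$. If
$|\chi^\la(\gamma_k)|=\lin(\la)\geq2$, then $\lin(\la)=2$ and $\la=\la'$.
\end{prop}

\begin{proof}[Proof of Theorem A for $p=2$]
Since $\phi(1)$ is even, $n\geq4$. Let $\chi^\la$ lie over $\phi$. Then
$\lin(\la)\equiv\chi^\la(1)\equiv0\pmod 2$, so $\lin(\la)\geq2$ by Lemma
\ref{lem:lin}. Suppose that the theorem fails for $\phi$. By Lemma
\ref{lem:An}, the linear constituents of $(\chi^\la)_{P_n}$ all agree on $Q_n$.
Lemma \ref{lem:test} then gives
\begin{equation}\label{eq:nonzero}
|\chi^\la(g)|=\lin(\la)\geq2\quad\text{for every test element $g\in Q_n$.}
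\end{equation}

Let $e$ be as in Lemma \ref{lem:zero}, and assume first that the binary
expansion of $n$ has a term $2^j\notin\{1,e\}$. Let $\tilde\omega$ be obtained
from $\omega$ by replacing the component $\omega_j$ with $\gamma_j$. Since
$2^j\neq e$, the cycles of length less than $e$ cover the same points in
$\tilde\omega$ as in $\omega$. Hence
$\chi^\la(\omega)=\chi^\la(\tilde\omega)=0$. One of these two test elements is
even, and this contradicts \eqref{eq:nonzero}.

Therefore $n\in\{e,e+1\}$, where $e=2^k\geq4$, and $\gamma_k$ is a test element
in $Q_n$. By \eqref{eq:nonzero} and Proposition \ref{prop:self} we have
$\la=\la'$ and $\chi^\la(\gamma_k)=\pm2$. So $\phi(\gamma_k)=\pm1$ by
\eqref{eq:half}. An integer value of a character at a $2$-element is congruent
to the degree modulo $2$. Thus $\phi(1)$ is odd, a contradiction.
\end{proof}

\section{The proof of Proposition \ref{prop:self}}\label{sec:prop}

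We first note that, for $j\geq1$,
\begin{equation}\label{eq:hook}
\text{if $\nu\vdash2^j$ is not a hook partition, then $\lin(\nu)\geq2$.}
\end{equation}
Indeed $\chi^\nu(\omega_j)=0$ by the Murnaghan--Nakayama rule, so
$\lin(\nu)\neq1$ by Lemma \ref{lem:test}, while $\lin(\nu)\neq0$ by Lemma
\ref{lem:lin}.

\begin{proof}[Proof of Proposition \ref{prop:self}]
Let $m=2^{k-1}\geq2$. By the bound on $w_m$, the partition $\la$ has at most
two $m$-hooks, and a partition of $n-m$ has at most one. The
Murnaghan--Nakayama rule shows that $|\chi^\la(\gamma_k)|$ is at most the
number of $m$-hooks of $\la$. Hence $\lin(\la)=2$ and $\la$ has exactly two
$m$-hooks. Hook lengths strictly decrease along rows and columns, so the
corners of these two hooks lie in different rows and different columns, and
neither corner is $(1,1)$.

\medskip

\textbf{(i)} Suppose that $n=2m$. The two $m$-hooks share at most one node and
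avoid $(1,1)$. So they share exactly one node and cover
$[\la]\smallsetminus\{(1,1)\}$. In particular they cover $(1,2)$ and $(2,1)$,
which forces them to be $H_{1,2}$ and $H_{2,1}$. Thus
$$(2,2)\in[\la],\qquad(3,3)\notin[\la],\qquad
\la_1+\la'_2=m+2=\la'_1+\la_2.$$
If $\la_2=\la'_2$, then also $\la_1=\la'_1$. As $[\la]$ is the union of its
first two rows and first two columns, we get $\la=\la'$, as required.

Otherwise, replacing $\la$ by $\la'$ if necessary, we may assume that
$\la_2>\la'_2\geq2$. Then $\la$ has two columns of length $2$ besides its first
column: the third and fourth if $\la_2\geq4$, and the second and third if
$\la_2=3$. Deleting them, we write
$$\la=\beta+(2,2).$$
By Lemma \ref{lem:D}(i), both $(2)$ and $(1,1)$ belong to $\cD((2,2))$.

We claim that some $\mu\in\cD(\beta)$ has at least two rows. If $\la$ has three
or more rows, then so does $\beta$, and the claim follows from parts (i) and
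(iii) of Lemma \ref{lem:D}. If not, then $\la'_1=\la'_2=2$ and $\la=(m,m)$. In
this case $\beta$ is a non-empty sum of copies of $(2,2)$, and by Lemma
\ref{lem:D}(ii) we can take for $\mu$ the sum of as many copies of $(1,1)$.

By Lemma \ref{lem:D}(ii), $\mu+(2)$ and $\mu+(1,1)$ are distinct elements of
$\cD(\la)$, and the latter is not a hook partition. Now Lemma \ref{lem:lin} and
\eqref{eq:hook} give $\lin(\la)\geq1+2$, a contradiction.

\medskip

\textbf{(ii)} Suppose that $n=2m+1$. Since $P_n=P_{n-1}$, the branching rule
gives $2=\lin(\la)=\sum_\nu\lin(\nu)$, where $\nu$ runs over the partitions
obtained by removing one node from $\la$. Each term is positive, so there are
at most two of them.

If there are two, then both $\nu$ are hook partitions by \eqref{eq:hook}, and
so is their union $\la$. A hook partition of $2m+1$ with two $m$-hooks is
$(m+1,1^m)$, which is self-conjugate.

If there is only one, then $[\la]$ is a rectangle and
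$(\chi^\la)_{\fS_{n-1}}=\chi^\nu$. So $\nu$ satisfies the hypothesis of the
proposition, and $\nu=\nu'$ by (i). Since $\la$ has at least two rows and two
columns, $\la_1=\nu_1=\nu'_1=\la'_1$. Hence $[\la]$ is a square and
$\la=\la'$.
\end{proof}

\end{document}
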